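# Play low, in ruler order: a short proof that Maker wins the Erdős–Szekeres game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Džuklevski, Pálvölgyi, Pokrovskiy, Tóth, Valla and Verlinde proved that Maker can force arbitrarily large empty convex polygons against any constant bias. If the bias is below 2, she can do so using only her own points. We replace their three inductive strategies by one order of play, fixed in advance, and an averaging argument. This also lowers their bound on the number of rounds. Two independent closing sections give short proofs of stronger forms of their one-round theorem and their theorems for Breaker.

## 1. Introduction

In each round Maker places one point in the plane and then Breaker places $s$ points. No three points may be collinear. For non-integer $s$, we use only that Breaker places at most $\lceil sm\rceil$ points in any $m$ consecutive rounds.

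A *$k$-hole* is a set of $k$ played points in convex position whose convex hull contains no other played point. Maker wins the *monochromatic* game if a $k$-hole appears. She wins the *bichromatic* game if a $k$-hole of her own points appears.

Following [4], a *$k$-strip* consists of $k$ played points forming a strictly concave $x$-monotone path, with no other played point on or vertically below the path. The vertical direction may be chosen freely. Strips are *parallel* if they have the same vertical direction and disjoint $x$-ranges. Every nonempty subset of a strip is a strip, and for $k\ge3$ a $k$-strip is a $k$-hole.

**Previous results.** Horton [5] constructed arbitrarily large sets with no 7-hole, so Maker does not win automatically. The games were proposed by Aichholzer et al. [1]. Das and Valla [3] showed that Maker wins the unbiased monochromatic game for $k\le 8$, and that she wins for every $k$ if she is slightly faster than Breaker.

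The main theorem of Džuklevski et al. [4, Theorems 3–5] is that, for every $k$, Maker wins the monochromatic game for all $s$ and the bichromatic game for all $s<2$. In the monochromatic game with integer $s\ge1$ and $k\geq2$, they obtain $t$ parallel $k$-strips within
$$
R=2t\left(\frac{(4s)^{k-2}}{s+1}+\frac{(4s)^{k-2}-1}{4s-1}\right)
$$
rounds. I know of no other proof. We prove the following.

**Theorem 1.** *Let $k\ge3$ and $t\ge1$.*

*(a) For every integer $s\ge1$, Maker can ensure that there are $t$ parallel $k$-strips at the end of round $4t(2s+2)^{k-3}$.*

*(b) For every real $0\le s<2$, Maker can ensure that there is a $k$-strip of her own points.*

This contains all three theorems of [4]. For $k\ge3$ we have
$$R\ge 6t(4s)^{k-3}>4t(2s+2)^{k-3}.$$
The proof of (a) allows Breaker to play fewer than $s$ points, so a non-integer $s$ may be rounded up. The cases $k\le2$ are trivial, as in [4]: any $kt$ points, grouped from left to right, form $t$ parallel $k$-strips.

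**What is simpler.** The proofs in [4] are three inductions on $k$, each with its own strategy. Maker tracks the surviving strips, regroups them and plays in an intersection of cones. The candidate strips are then repaired or tilted after Breaker's replies.

Here one strategy serves all cases, and Maker tracks no strips. Her only reaction to Breaker is to play low enough. A greedy walk finds the strips after the game is over, and linearity of expectation bounds their length. There is no induction on $k$, repair step or recurrence. The whole proof is Section 2, and it uses no outside result.

The notion of a strip, and the idea that a very low point extends one, are from [4]. Stacking arithmetic progressions far below one another goes back to Horton [5].

## 2. Proof of Theorem 1

We may assume that all $x$-coordinates are distinct. Whenever a tie occurs, rotate the axes slightly; the finitely many strict inequalities arranged so far remain true.

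### The strategy

Fix integers $b\ge2$ and $L\ge0$, and a multiple $N$ of $b^L$. Maker plays $2N$ points, which from left to right will be
$$p_{1/2},\ p_1,\ p_{3/2},\ \dots,\ p_N.$$
She always plays *low*: strictly lower than every earlier point, and strictly below every line through two earlier points. Such a move is always available and legal.

She first plays the points with non-integer index, which we call *summits*. Then come phases $0,1,\dots,L$. For an integer $i$, she plays $p_i$ in phase $j$, where $j\le L$ is largest with $b^j\mid i$. The order within a phase is arbitrary. For $b=3$, $L=2$ and $N=9$, with summits written as $*$, the phases read
$$*\;0\;*\;0\;*\;1\;*\;0\;*\;0\;*\;1\;*\;0\;*\;0\;*\;2 .$$

Call a point of either player *$j$-late* if it is played in phase $j$ or later. Maker's $j$-late points are those whose index is a multiple of $b^j$. Hence
$$\text{Breaker has at most }\lceil sN/b^j\rceil\text{ points that are $j$-late.}\tag{1}$$

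Now consider the final set, after all $2N$ rounds. To name intervals, label the $x$-axis increasingly so that $p_i$ has *position* $i$. We identify summits with their positions.

### The walk

Start at a summit $v$, with the horizontal line through it as the *current line*. Move right to the first played point strictly below the current line. The line through this step becomes the current line. Repeat for as long as possible, and then do the same to the left of $v$.

The visited points, including $v$, form a strip $P_v$. Indeed, the path is strictly concave. Each skipped point is on or above the current line, and therefore strictly above the step that skips it.

For $0\le j\le L$, let $l_j<v<r_j$ be the consecutive multiples of $b^j$ around $v$. Put $l_{-1}=r_{-1}=v$.

**Lemma.** *Let $0\le j\le L$ and $v\le a<r_j$. If Breaker has no $j$-late point in $[v,a]$, then $P_v$ has a vertex in $(a,r_j]$. The mirror statement holds on the left if $l_j>0$.*

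*Proof.* Maker has no $j$-late point in $[v,a]$ either, so $p_{r_j}$ was played after all points in this interval. It therefore lies below the current line at the walk's last vertex in $[v,a]$. So the walk takes another step, and that step does not pass $p_{r_j}$. ∎

### The count

Choose $v$ uniformly at random among the $N$ summits. Let $Z$ be the number of equalities $r_{j-1}=r_j$ and $l_{j-1}=l_j$ that hold, for $1\le j\le L$. Each has probability $1/b$, so
$$\mathbb E Z=2L/b. \tag{2}$$
This remains true when $v$ is restricted to one *block* $(ib^L,(i+1)b^L]$. Also,
$$\text{a given point lies in $(l_j,r_j)$ with probability at most } b^j/N. \tag{3}$$

**Proof of (a).** Take $b=2s+2$, $L=k-3$ and $N=2tb^L$. There are $2t$ blocks and $4t(2s+2)^{k-3}$ rounds.

If $L=0$, the lemma with $a=v$ gives a 3-strip in each of $[1,2],[3,4],\dots,[2t-1,2t]$. So let $L\ge1$, and put
$$X=\sum_{j=1}^L\#\{\text{$j$-late Breaker points in }(l_{j-1},r_{j-1})\}.$$
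By (1) and (3), $\mathbb EX\le sL/b$.

Consider the $2L+3$ disjoint pieces
$$\{v\},\qquad (r_{j-1},r_j],\qquad [l_j,l_{j-1})\qquad(0\le j\le L).$$
Discard the $Z$ empty pieces and the piece containing $l_L$. The others lie in the block of $v$.

Apply the lemma with $a=r_{j-1}$ on the right and $a=l_{j-1}$ on the left. A Breaker point lies on only one side of $v$, so at most $X$ applications are obstructed. Thus $P_v$ has at least
$$2L+2-Z-X$$
vertices in the block of $v$.

By Markov's inequality, the average of $X$ is less than $2sL/b$ on at least $t$ of the $2t$ blocks. On each such block, by (2), the average of the last display exceeds
$$2L+2-\frac{(2+2s)L}{b}=L+2=k-1.$$
So each of these $t$ blocks contains a $k$-strip. ∎

**Proof of (b).** Fix $b$ with $s+2/b<2$, take $N=b^L$, and put
$$Y=\sum_{j=1}^L\#\{\text{$j$-late Breaker points in }(l_j,r_j)\}.$$
By (1) and (3), $\mathbb EY\le\sum_{j=1}^L(s+b^{j-L})\le sL+2$.

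The lemma, with $a$ just less than $r_j$, shows that the walk visits $p_{r_j}$ itself unless Breaker has a $j$-late point in $(v,r_j)$. The same holds on the left when $l_j>0$.

Hence $P_v$ contains at least $2L-Z-Y$ Maker points, with the summit compensating for the absence of $p_0$. The expectation of this quantity is at least
$$(2-s-2/b)L-2.$$
For large $L$, some $P_v$ therefore contains $k$ Maker points, and these form a $k$-strip. ∎

This completes the proof of the main theorem. The remaining sections are independent of it.

## 3. The one-round game without density Hales–Jewett

Now Maker plays a set $M$ all at once. Breaker answers with a disjoint set $B$ such that $|B|\le s|M|$ and $M\cup B$ is in general position.

**Theorem 2.** *Let $k\ge3$. Maker wins the one-round bichromatic game for every $s<2$, and the one-round monochromatic game for every $s$.*

The first statement is [4, Theorem 13], proved there with the density Hales–Jewett theorem. The second appears to be new. Some bound on $|B|$ is necessary, since Conlon and Lim [2] showed that every finite set in general position has a finite superset with no 9-hole.

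As in [4], we project a grid and bend its lines into parabolas. The new step is to bend each direction at a different scale, after which double counting suffices.

**The grid.** Fix $m,d\ge3$, and divide the circle of directions into $d$ equal open arcs. Given $u_1,\dots,u_d\in\mathbb R^2$, the *grid points* are $\sum_i a_iu_i$ for $a\in\{1,\dots,m\}^d$. Varying only $a_i$ gives $m$ collinear points, whose convex hull we call a *rod of type $i$*.

We choose pairwise nonparallel vectors $u_i$, with $u_i$ pointing into the $i$th arc, so that:

- the $n=m^d$ grid points are distinct, and each rod contains only its own $m$ grid points;
- every point on three rods is a grid point.

Choose the vectors one at a time. In the configuration built so far, call a point *special* if it is a grid point or lies on two rods. There are finitely many special points. Take the next vector longer than the diameter of the configuration, and not parallel to any line through two special points.

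The $m$ translates of the old configuration are then disjoint, and so are the new rods. A new rod meets no special point of a translate except its own grid point. So both properties persist.

**Bending.** Let $u_i^\perp$ be $u_i$ rotated counterclockwise by $90^\circ$. For small $\varepsilon>0$, let $M$ consist of the points
$$\sum_{i=1}^d\left(a_iu_i+\varepsilon^i a_i^2u_i^\perp\right),$$
each moved by at most $\varepsilon^{d+1}$ to obtain general position.

In affine coordinates with basis $u_i,\ \varepsilon^iu_i^\perp$ and a suitable origin, the points of a rod of type $i$ become $(a,a^2)+O(\varepsilon)$ for $1\le a\le m$. They form a convex $m$-gon, which tends to the rod as $\varepsilon\to0$. So for small $\varepsilon$ we obtain $dn/m$ *polygons*, each a hole of $M$, and any three with a common point share a vertex. Two polygons share at most one vertex, and if they do, their types differ.

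For a vertex $w$ of a polygon, let $\ell_w$ be the line through the midpoints of its two sides. The *ear* at $w$ is the part of the polygon strictly on $w$'s side of $\ell_w$. The ears of a polygon are disjoint, and we call the remainder its *core*. For small $\varepsilon$, two facts hold.

**(A)** *No point lies in three cores.*

Otherwise three polygons, of types $i<j<h$, share a vertex $w$. The last two lie within $O(\varepsilon^j)$ of lines through $w$ with fixed distinct directions. They therefore meet only within $O(\varepsilon^j)$ of $w$. But the affine coordinates show that the first core is at distance $\Omega(\varepsilon^i)$ from $w$, a contradiction.

**(B)** *A point $z\notin M$ lies in at most $d/2+2$ polygons.*

If $z$ lies in three or more, they all share a vertex $w$. The polygon of type $i$ has a side at $w$ whose inner normal tends to the direction of $u_i^\perp$. These normals lie in distinct arcs of our division, rotated by $90^\circ$. They also have nonnegative inner product with $z-w$. A closed half-circle meets at most $d/2+2$ of the arcs.

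**The bichromatic game.** Suppose Maker has no $k$-hole. By (A), at least $dn/m-2|B|$ cores miss $B$.

In a polygon with such a core, fewer than $k$ ears miss $B$. Indeed, the convex hull of any $k$ vertices avoids the ears at all other vertices, so $k$ ears missing $B$ would give a $k$-hole. Counting incidences with (B) gives
$$(m-k)\left(\frac{dn}m-2|B|\right)\le\left(\frac d2+2\right)|B|.$$
Hence $(1-k/m)\,d\le s\,(d/2+2+2m)$. This is false if we choose $m$ with $1-k/m>s/2$ and then take $d$ large.

**The monochromatic game.** Take $m=k$ and $d>2ks$. There are more than $2|B|$ polygons, so by (A) some core misses $B$. It also misses $M$.

In each ear of this polygon, choose a point $q_w\in M\cup B$ closest to $\ell_w$. It is the only chosen point strictly beyond $\ell_w$, so the chosen points are in convex position. Any other point of their convex hull in that ear is closer to $\ell_w$ than $q_w$ is, and so is not in $M\cup B$. The chosen points form a $k$-hole. ∎

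## 4. Breaker's side

By [4, Theorems 8 and 10], Breaker wins the multi-round bichromatic game for $s=12$ and $k\ge8$, and for $s=6$ and $k\ge17$, with a trade-off in between. The following theorem contains these results and adds the case $k=7$. We keep the discs and guards of [4], but use three fixed directions, which removes the case analysis.

**Theorem 3.** *Breaker wins the bichromatic game for $s\ge6$ and $k\ge7$.*

*Proof.* Fix unit vectors $e_1,e_2,e_3$ at mutual angles of $120^\circ$. Breaker maintains disjoint closed discs $D_p$ centred at Maker's points. A new Maker point lies in at most one existing disc. Breaker shrinks that disc to exclude it, and gives the new point a disc of its own. He then *guards* the centre of each new or changed disc.

To guard $p$, he plays three points near $p$, in directions within $10^\circ$ of $e_1,e_2,e_3$, keeping general position. For every pair $a,a'$ of other current Maker points, with midpoint $c$, the guards must be closer to $p$ than $\rho\sin(\alpha/2)$, where
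$$\rho=\min(|pc|,\ \text{radius of }D_p),\qquad \alpha=\min(\angle apc,\ \angle cpa').$$
This takes at most six points per round. Spare points are played anywhere.

Let $H$ be the polygon of a Maker hole at the end of a round. Let $a,a'$ be its two oldest vertices, and let $p$ be any other vertex. When $p$ was last guarded, $a$ and $a'$ were present, and $D_p$ has not changed since.

Both sides of $H$ at $p$ have length at least $\rho$. The segment $pc\subset H$ splits the angle at $p$ into two parts, each at least $\alpha$ and hence at most $\pi-\alpha$. In each part, $H$ contains the isosceles triangle with apex $p$ and legs of length $\rho$, whose height is at least $\rho\sin(\alpha/2)$. So if one of the three latest guards of $p$ were in this angle, it would lie in $H$, which is impossible.

The angle therefore lies between two consecutive guard directions, and so within $70^\circ$ of some $-e_i$. Then $p$ is the unique maximiser of $\langle e_i,\cdot\rangle$ on $H$. There are at most three such vertices, so $H$ has at most five vertices.

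Maker's next move cannot create a 7-hole of her own points, since deleting its newest vertex would leave a 6-hole that was already present. ∎

## References

[1] O. Aichholzer et al., *Erdős–Szekeres-type games*, European Workshop on Computational Geometry, 2019.

[2] D. Conlon and J. Lim, *Fixing a hole*, arXiv:2108.07087.

[3] A. K. Das and T. Valla, *On Erdős–Szekeres Maker-Breaker games*, Computing in Geometry and Topology 5(2), doi:10.57717/cgt.v5i2.73.

[4] A. Džuklevski, D. Pálvölgyi, A. Pokrovskiy, C. D. Tóth, T. Valla and L. Verlinde, *Erdős–Szekeres Maker-Breaker games*, arXiv:2505.15366. Preliminary version in COCOON 2025, LNCS 15983, 248–261.

[5] J. D. Horton, *Sets with no empty convex 7-gons*, Canadian Mathematical Bulletin 26 (1983), 482–484.
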